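\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bo}{{\boldsymbol\omega}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\free}{{\mathbb F}^{+}_{d}}
\newcommand{\wT}{\widehat\Theta}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

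\begin{document}

\title[Bergman-inner families and linear systems]
{Weighted Hardy-Fock spaces, Bergman-inner families and linear systems:
a short proof of the Beurling-Lax theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Bolotnikov showed that every shift-invariant subspace of a weighted Hardy-Fock space is
represented by an essentially unique Bergman-inner family, and that this family consists of the
transfer functions of a conservative time-varying linear system. We derive their theorem from one
identity between orthogonal projections. The proof uses no reproducing kernels and no
hypercontractions, and it applies to every weight for which the shifts are bounded and bounded
below. The associated operator model theory follows in a few more lines.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
We write $\cL(\cX,\cY)$ for the bounded operators between Hilbert spaces $\cX$ and $\cY$, and
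$P_\cM$ for the orthogonal projection onto a closed subspace $\cM$. The prototype for what follows
is the linear system
$$
x(k+1)=Ax(k)+Bu(k),\qquad y(k)=Cx(k)+Du(k).
$$
Its output has generating function $\cO x(0)+\Theta\widehat u$, where
$$
\cO x=C(I-\lambda A)^{-1}x\quad\text{and}\quad\Theta(\lambda)=D+\lambda C(I-\lambda A)^{-1}B
$$
are the {\em observability operator} and the {\em transfer function}. Three classical facts tie
these objects to a closed shift-invariant subspace $\cM$ of the Hardy space $H^2_\cY$ (see
\cite{NF}):
\begin{enumerate}
\item The space $\cM^\perp$ is the range of an isometric observability operator.
\item If the corresponding column $\sbm{A\\C}$ is completed to a unitary $\sbm{A&B\\C&D}$, then
$\Theta$ is the essentially unique inner function with $\cM=\Theta H^2_\cU$.
\item When $A=T^*$ is a strongly stable contraction and $C$ is its defect operator, $\Theta$ is the
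characteristic function of $T$, a complete unitary invariant.
\end{enumerate}
This picture has been carried over

(i) to the full Fock space by Popescu \cite{PopescuNF,PopescuBL};

(ii) to the wandering subspace $\cM\ominus z\cM$ in the standard weighted Bergman spaces by
Olofsson \cite{oljfa,olaa}, with versions on the ball by Eschmeier \cite{Esch} and
Eschmeier-Toth \cite{ET};

(iii) to all of $\cM$, in weighted spaces on the disk, by Ball and Bolotnikov
\cite{BBIEOT,BBSzeged}, who replace the inner function by a family of transfer functions;

(iv) to weighted Hardy-Fock spaces in $d$ noncommuting variables, again by Ball and Bolotnikov
\cite{BB}.

\smallskip

The central result of \cite{BB}, and its most precise Beurling-Lax theorem, is
\cite[Theorem 7.12]{BB}. It says that an invariant subspace has an essentially unique Bergman-inner
family $\{\Theta_\beta\}$, indexed by words $\beta$, which is computed by Cholesky factorization of
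certain explicit operators $X_\beta$. The proof there identifies the reproducing kernels of several
shifted spaces, factors their differences by a power-series calculation, and establishes isometry
by further inner-product calculations \cite[7.1--7.10]{BB}. It draws on the formal kernels of
Chapter 2 and the $\bo$-isometric pairs of Chapter 4. The converse passage from a family to its
system is a separate four-step argument \cite[Theorem 8.6]{BB}. (A revised version of \cite{BB}
appeared as the book \cite{BBbook}. All numbering and comparisons here refer to the arXiv text.)

\smallskip

Our goal is a much shorter proof. For each word $\beta$ we write down a row operator $J_\beta$,
bounded below, such that
\begin{equation}\label{key0}
J_\beta\begin{bmatrix}B_\beta\\D_\beta\end{bmatrix}=\Theta_\beta z^\beta
\qquad\text{and}\qquad J_\beta X_\beta J_\beta^*=P_{\cM_\beta},
\end{equation}
where $\cM_\beta$ is the wandering subspace of $\cM z^\beta$. Thus to factor $X_\beta$ is the same
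as to choose an isometry onto $\cM_\beta$. This gives the realization, the metric constraints and
the converse all at once. The complete proof consists of Lemmas \ref{L:range} and \ref{L:wold},
Proposition \ref{P:key} and Theorem \ref{T:main}, and it uses only elementary Hilbert-space
geometry. It also dispenses with the monotonicity, radial symmetry and Wiener-algebra conditions
on the weight.

\smallskip

Several ingredients are not new. The statements of Lemmas \ref{L:range} and \ref{L:wold} are in
\cite{BB} (see especially Proposition 7.8 and Lemma 7.7 there). We prove the first with the Cauchy
dual of Shimorin \cite{sh}, and the second by the argument of Halmos \cite{halmos}. The closest
precedent for \eqref{key0} is due to Olofsson \cite{oljfa} and Eschmeier \cite[\S 2]{Esch}. They
write an element of the wandering subspace as a constant plus a Cauchy dual applied to the range of
the observability operator, which in our notation is an element of $\Ran J_\emptyset$, and they
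then compute the constraint and the norm by means of defect operators. What we add is the use of
$J_\beta$ at every word, together with the congruence \eqref{key0}, which makes such computations
unnecessary.

\smallskip

Notation is fixed in Section \ref{S:spaces}. Section \ref{S:range} contains the two lemmas, and
Section \ref{S:BL} contains the main theorem. The last two sections are not needed for its proof.
They recover the characteristic-family model theory of \cite{BB} (Section \ref{S:model}) and, by
the same device, the realization of contractive Beurling-Lax representers (Section
\ref{S:contr}).

\subsection{Weighted Hardy-Fock spaces}\label{S:spaces}
Let $\free$ be the set of words in the letters $1,\dots,d$, with empty word $\emptyset$ and length
$|\alpha|$. For $\alpha=i_N\cdots i_1$ put $z^\alpha=z_{i_N}\cdots z_{i_1}$, and define
$\bA^\alpha$ in the same way for an operator tuple $\bA=(A_1,\dots,A_d)$. Fix positive numbers
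$\bo=\{\omega_\alpha\}_{\alpha\in\free}$ such that, for some $c\ge1$,
\begin{equation}\label{weight}
\omega_\emptyset=1,\qquad c^{-1}\le\omega_{\alpha j}/\omega_\alpha\le c
\qquad(\alpha\in\free,\ 1\le j\le d).
\end{equation}
The {\em admissible} weights of \cite{BB} are those for which, in addition,
$\omega_\alpha=\omega_{|\alpha|}$ for a nonincreasing sequence $\{\omega_n\}$. Our ambient space is
$$
\cH=H^2_{\bo,\cY}(\free)=\Big\{f=\sum_{\alpha}f_\alpha z^\alpha\colon\ f_\alpha\in\cY,\ \
\|f\|^2=\sum_\alpha\omega_\alpha\|f_\alpha\|^2<\infty\Big\}.
$$
By \eqref{weight}, each right shift $S_\beta\colon f\mapsto fz^\beta$ is bounded and bounded below.
Its range $\cH z^\beta$ consists of the elements of $\cH$ supported on words that end in $\beta$.
Sorting these words by the letter preceding $\beta$ gives
\begin{equation}\label{split}
\cH z^\beta=\cY z^\beta\oplus\bigoplus_{j=1}^d\cH z^{j\beta}.
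\end{equation}
A subspace $\cM$ is {\em invariant} if $\cM z_j\subset\cM$ for all $j$. By an {\em isomorphism
onto} a subspace we mean a bounded operator which is bounded below and has that subspace as its
range.

\section{Observability operators and wandering subspaces}\label{S:range}
Let $\cM\subset\cH$ be a closed invariant subspace. The spaces $\cM z^\beta$ are closed. By
\eqref{split} and invariance, the spaces $\cM z^{j\beta}$ $(1\le j\le d)$ are mutually orthogonal
subspaces of $\cM z^\beta$. We set
\begin{equation}\label{NM}
\cN_\beta=\cH z^\beta\ominus\cM z^\beta,\qquad
\cM_\beta=\cM z^\beta\ominus\bigoplus_{j=1}^d\cM z^{j\beta}.
\end{equation}
An {\em output pair} $(C,\bA)$, with $C\in\cL(\cX,\cY)$ and $\bA\in\cL(\cX)^d$, has the shifted
observability operators and gramians
\begin{equation}\label{OG}
\cO_\beta x=\sum_{\alpha}\omega_{\alpha\beta}^{-1}(C\bA^\alpha x)\,z^{\alpha\beta},\qquad
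G_\beta=\sum_\alpha\omega_{\alpha\beta}^{-1}(\bA^\alpha)^*C^*C\bA^\alpha .
\end{equation}
The factor $z^\beta$ is part of our $\cO_\beta$, and $G_\beta=\cO_\beta^*\cO_\beta$ whenever
$\cO_\beta$ is bounded. We abbreviate $\cO_\emptyset$ to $\cO$, and say that $(C,\bA)$
{\em represents} $\cM^\perp$ if $\cO$ is an isomorphism onto $\cM^\perp$. The {\em model pair} is
\begin{equation}\label{modelpair}
\cX=\cM^\perp,\qquad A_j=S_j^*|_{\cM^\perp},\qquad Cf=f_\emptyset .
\end{equation}

\begin{lemma}\label{L:range}
{\rm (1)} For the model pair, $\cO$ is the inclusion of $\cM^\perp$ into $\cH$.

{\rm (2)} If $(C,\bA)$ represents $\cM^\perp$, then each $\cO_\beta$ is an isomorphism onto
$\cN_\beta$, and $S_\beta^*\cO_\beta=\cO$. In particular, each $G_\beta$ is bounded and invertible.
\end{lemma}

\begin{proof}[Proof of (1)]
For $x\in\cM^\perp$ and $y\in\cY$ we have
$\langle C\bA^\alpha x,y\rangle=\langle x,yz^\alpha\rangle=\omega_\alpha\langle x_\alpha,y\rangle$.
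Hence $\cO x=x$.
\end{proof}

\begin{proof}[Proof of (2)]
Put $L_\beta g=\sum_\alpha(\omega_\alpha/\omega_{\alpha\beta})g_\alpha z^{\alpha\beta}$. By
\eqref{weight} this is an isomorphism of $\cH$ onto $\cH z^\beta$, and
$$
\langle fz^\beta,L_\beta g\rangle=\langle f,g\rangle\qquad(f,g\in\cH).
$$
Therefore $S_\beta^*L_\beta=I$ and $L_\beta\cM^\perp=\cN_\beta$. It remains to note that
$\cO_\beta=L_\beta\cO$.
\end{proof}

\begin{lemma}\label{L:wold}
For every word $\alpha$ we have $\cM z^\alpha=\bigoplus_{\beta\in\free}\cM_{\beta\alpha}$.
\end{lemma}

\begin{proof}
Applying the second formula in \eqref{NM} repeatedly, we get
$$
\cM z^\alpha=\bigoplus_{|\beta|<n}\cM_{\beta\alpha}\oplus\bigoplus_{|\beta|=n}\cM z^{\beta\alpha}
\qquad(n\ge1).
$$
So the spaces $\cM_{\beta\alpha}$ are mutually orthogonal. An element of $\cM z^\alpha$ orthogonal
to all of them has no terms of degree less than $n$, for every $n$, and so is zero.
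\end{proof}

\section{Orthogonal Beurling-Lax representations}\label{S:BL}
\subsection{Transfer functions and the Cholesky problem}
Fix a pair $(C,\bA)$ representing $\cM^\perp$, and consider connection matrices
$$
\bU_\beta=\begin{bmatrix}V&W_\beta\end{bmatrix}=\begin{bmatrix}A&B_\beta\\C&D_\beta\end{bmatrix}
\colon\begin{bmatrix}\cX\\\cU_\beta\end{bmatrix}\to\begin{bmatrix}\cX^d\\\cY\end{bmatrix},
\qquad A=\sbm{A_1\\\vdots\\A_d},\quad B_\beta=\sbm{B_{1,\beta}\\\vdots\\B_{d,\beta}}.
$$
The {\em transfer function} of $\bU_\beta$ is the formal power series
\begin{equation}\label{transfer}
\Theta_\beta(z)=\omega_\beta^{-1}D_\beta+\sum_{j=1}^d\sum_{\alpha}
\omega_{\alpha j\beta}^{-1}\,C\bA^\alpha B_{j,\beta}\,z^{\alpha j}.
\end{equation}
For an admissible weight, put $R_k(\lambda)=\sum_{n\ge0}\omega_{n+k}^{-1}\lambda^n$ and
$Z(z)=\begin{bmatrix}z_1I&\cdots&z_dI\end{bmatrix}$. Then \eqref{transfer} is the series
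$\omega_{|\beta|}^{-1}D_\beta+CR_{|\beta|+1}(Z(z)A)Z(z)B_\beta$ of \cite{BB}.

For any series $\Theta_\beta$ with coefficients in $\cL(\cU_\beta,\cY)$, we write
$$
\wT_\beta u=\Theta_\beta(z)z^\beta u\qquad(u\in\cU_\beta).
$$
Reading off coefficients shows that every bounded operator from $\cU_\beta$ into $\cH z^\beta$ is
$\wT_\beta$ for exactly one such series. Finally, let
$$
\Lambda_\beta=\operatorname{diag}\big(G_{1\beta},\dots,G_{d\beta},\,\omega_\beta^{-1}I_\cY\big),
\qquad X_\beta=\Lambda_\beta^{-1}-VG_\beta^{-1}V^* .
$$
The {\em Cholesky problem} of \cite[Lemma 7.5]{BB} is to find an injective $W_\beta$ with
\begin{equation}\label{chol}
W_\beta W_\beta^*=X_\beta .
\end{equation}
We treat it by means of the operator $J_\beta\colon\cX^d\oplus\cY\to\cH$ given by
$$
J_\beta(x_1,\dots,x_d,y)=\sum_{j=1}^d\cO_{j\beta}x_j+\omega_\beta^{-1}yz^\beta .
$$
Every nonempty word is uniquely of the form $\alpha j$, and $\bA^{\alpha j}=\bA^\alpha A_j$. Hence
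\eqref{OG} and \eqref{transfer} say precisely that
\begin{equation}\label{JU}
J_\beta V=\cO_\beta,\qquad J_\beta W_\beta=\wT_\beta .
\end{equation}

\begin{proposition}\label{P:key}
The operator $J_\beta$ is an isomorphism onto $\cN_\beta\oplus\cM_\beta$, and
\begin{equation}\label{key}
J_\beta^*J_\beta=\Lambda_\beta,\qquad J_\beta X_\beta J_\beta^*=P_{\cM_\beta}.
\end{equation}
Consequently $X_\beta\succeq0$, and $W_\beta$ is an injective solution of \eqref{chol} if and only
if $J_\beta W_\beta$ is an isometry with range $\cM_\beta$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:range}, the $d+1$ entries of $J_\beta$ are isomorphisms onto the mutually
orthogonal spaces $\cN_{1\beta},\dots,\cN_{d\beta},\cY z^\beta$. So $J_\beta^*J_\beta=\Lambda_\beta$,
and by \eqref{split} and \eqref{NM},
$$
\Ran J_\beta=\cY z^\beta\oplus\bigoplus_{j}\cN_{j\beta}
=\cH z^\beta\ominus\bigoplus_{j}\cM z^{j\beta}=\cN_\beta\oplus\cM_\beta .
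$$
For an operator $F$ which is bounded below, $F(F^*F)^{-1}F^*=P_{\Ran F}$. Taking $F=J_\beta$ and
$F=\cO_\beta=J_\beta V$ gives
$$
J_\beta X_\beta J_\beta^*=J_\beta\Lambda_\beta^{-1}J_\beta^*-\cO_\beta G_\beta^{-1}\cO_\beta^*
=P_{\cN_\beta\oplus\cM_\beta}-P_{\cN_\beta}=P_{\cM_\beta}.
$$
Since $J_\beta$ has a bounded left inverse, it follows that $X_\beta\succeq0$, and that
\eqref{chol} is equivalent to $(J_\beta W_\beta)(J_\beta W_\beta)^*=P_{\cM_\beta}$. The latter says
that $J_\beta W_\beta$ is a partial isometry with range $\cM_\beta$. This partial isometry is an
isometry exactly when $W_\beta$ is injective.
\end{proof}

\subsection{Bergman-inner families}
We use the terminology of \cite[Definition 7.11]{BB}.

\begin{definition}\label{D:family}
Series $\Theta_\beta$ $(\beta\in\free)$ with coefficients in $\cL(\cU_\beta,\cY)$ form a
{\em Bergman-inner family} if
\begin{enumerate}
\item[(a)] each $\wT_\beta\colon\cU_\beta\to\cH$ is an isometry;
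\item[(b)] the ranges of the $\wT_\beta$ are mutually orthogonal;
\item[(c)] $\big(\bigoplus_\beta\Ran\wT_\beta\big)z^\alpha=\bigoplus_\beta\Ran\wT_{\beta\alpha}$
for every word $\alpha$.
\end{enumerate}
The family {\em represents} the space $\bigoplus_\beta\Ran\wT_\beta$.
\end{definition}

The represented space is closed, and it is invariant by (c). It is the range of the isometry
$\{u_\beta\}\mapsto\sum_\beta\Theta_\beta(z)z^\beta u_\beta$ on the time-varying Fock space
$\bigoplus_\beta\cU_\beta$. We can now prove the main result. Parts (1)--(3) contain
\cite[Theorem 7.12]{BB}, and part (4) contains \cite[Theorem 8.6]{BB}.

\begin{theorem}\label{T:main}
Let $\bo$ satisfy \eqref{weight}, and let $\cM$ be a closed invariant subspace of
$H^2_{\bo,\cY}(\free)$. Let $(C,\bA)$ be the model pair \eqref{modelpair}, or any other pair
representing $\cM^\perp$.
\begin{enumerate}
\item Series $\{\Theta_\beta\}$ form a Bergman-inner family representing $\cM$ if and only if each
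$\wT_\beta$ is an isometry with range $\cM_\beta$.
\item Such a family exists. If $\{\Theta_\beta\}$ and $\{\Theta'_\beta\}$ are two of them, then
$\Theta_\beta=\Theta'_\beta\tau_\beta$ for unitary operators
$\tau_\beta\colon\cU_\beta\to\cU'_\beta$.
\item Each Cholesky problem \eqref{chol} has an injective solution. For any choice of injective
solutions, the transfer functions \eqref{transfer} form a Bergman-inner family representing $\cM$,
and the connection matrices are conservative:
\begin{equation}\label{conservative}
\bU_\beta^*\Lambda_\beta\bU_\beta=\begin{bmatrix}G_\beta&0\\0&I\end{bmatrix},\qquad
\bU_\beta\begin{bmatrix}G_\beta^{-1}&0\\0&I\end{bmatrix}\bU_\beta^*=\Lambda_\beta^{-1}.
\end{equation}
\item Every Bergman-inner family representing $\cM$ arises as in {\rm (3)}. Its connection matrices
are determined by
$$
\cO B_{j,\beta}=S_{j\beta}^*\wT_\beta,\qquad D_\beta=\omega_\beta[\Theta_\beta]_\emptyset,
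$$
where $[\Theta_\beta]_\emptyset$ is the constant coefficient.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
If each $\wT_\beta$ is an isometry onto $\cM_\beta$, then Lemma \ref{L:wold} gives (b), (c) and
$\cM=\bigoplus_\beta\Ran\wT_\beta$. Conversely, let a Bergman-inner family represent $\cM$. By (b)
and (c),
$$
\cM z^\alpha=\Ran\wT_\alpha\oplus\bigoplus_{j}\bigoplus_\beta\Ran\wT_{\beta j\alpha}
=\Ran\wT_\alpha\oplus\bigoplus_j\cM z^{j\alpha},
$$
so that $\Ran\wT_\alpha=\cM_\alpha$.
\end{proof}

\begin{proof}[Proof of (2)]
For existence, take $\cU_\beta=\cM_\beta$ and let $\wT_\beta$ be the inclusion into $\cH z^\beta$.
For uniqueness, (1) shows that $\wT_\beta$ and $\wT'_\beta$ are isometries with the same range, so
$\tau_\beta=(\wT'_\beta)^*\wT_\beta$ is the required unitary.
\end{proof}

\begin{proof}[Proof of (3)]
As $X_\beta\succeq0$, the restriction of $X_\beta^{1/2}$ to $\overline{\Ran}\,X_\beta$ is an
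injective solution. For any injective solution, $\wT_\beta=J_\beta W_\beta$ is an isometry onto
$\cM_\beta$ by Proposition \ref{P:key}, and (1) applies. By \eqref{JU} we have
$J_\beta\bU_\beta=\begin{bmatrix}\cO_\beta&\wT_\beta\end{bmatrix}$, and these two entries have
orthogonal ranges. Multiplying on the left by the adjoint gives the first relation in
\eqref{conservative}. The second is \eqref{chol} rearranged.
\end{proof}

\begin{proof}[Proof of (4)]
By (1), $\Ran\wT_\beta=\cM_\beta\subset\Ran J_\beta$. Hence $\wT_\beta=J_\beta W_\beta$ for a unique
bounded $W_\beta$. By \eqref{JU} this is the realization \eqref{transfer}, and by Proposition
\ref{P:key}, $W_\beta$ is an injective solution of \eqref{chol}. The formula for $D_\beta$ is read
off from \eqref{transfer}. For the other formula, apply $S_{j\beta}^*$ to
$\wT_\beta=J_\beta W_\beta$. By \eqref{split} only the $j$-th entry of $J_\beta$ survives, and
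$S_{j\beta}^*\cO_{j\beta}=\cO$.
\end{proof}

\begin{remark}
The theorem also covers the weights defined by
$(1-p(z))^{-n}=\sum_\alpha\omega_\alpha^{-1}z^\alpha$, where $p=\sum_\alpha p_\alpha z^\alpha$ has
$p_\emptyset=0$, all $p_\alpha\ge0$, and $p_1,\dots,p_d>0$. These are treated separately in
\cite[Section 9.7]{BB}, under the assumption that $\omega_\alpha/\omega_{\alpha j}$ is bounded. The
other half of \eqref{weight} is automatic, because the identity
$(1-p)^{-n}=(1-p)^{-n+1}+(1-p)^{-n}p$ yields $\omega_{\alpha j}^{-1}\ge p_j\omega_\alpha^{-1}$.
\end{remark}

\section{Model theory for $\bo$-hypercontractions}\label{S:model}
In this section $\bo$ is admissible, and $1/R_0$ belongs to the Wiener algebra $W^+$ of power
series with absolutely summable coefficients. These are the hypotheses under which \cite{BB}
defines $\bo$-hypercontractions. Induction on the identity
\begin{equation}\label{Rk}
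R_k/R_0=\omega_k^{-1}/R_0+\lambda R_{k+1}/R_0
\end{equation}
shows that every $R_k/R_0$ is in $W^+$.

Put $\Phi[Y]=\sum_jA_j^*YA_j$. When $\Phi[I]\preceq I$, the series
$\phi(\Phi)[I]=\sum_m\phi_m\Phi^m[I]$ converges in norm for each $\phi\in W^+$, and we set
$$
\Gamma=(1/R_0)(\Phi)[I],\qquad\Gamma_k=(R_k/R_0)(\Phi)[I].
$$
Such a tuple $\bA$ is an {\em $\bo$-hypercontraction} if $\Gamma$ and all $\Gamma_k$ are positive
semidefinite. It is then {\em $\bo$-strongly stable} if $\Phi^k[\Gamma_k]\to0$ strongly. A pair
$(C,\bA)$ is {\em $\bo$-isometric} if $\bA$ is an $\bo$-hypercontraction and $C^*C=\Gamma$. The next
lemma is known from \cite[Chapter 4]{BB}, and its telescoping argument is taken from there.

\begin{lemma}\label{L:isom}
An $\bo$-isometric pair has $\|\cO\|\le1$. For an arbitrary output pair, $\cO$ is an isometry if
and only if the pair is $\bo$-isometric and $\bA$ is $\bo$-strongly stable.
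\end{lemma}

\begin{proof}
Put $t_n=\sum_{|\alpha|=n}\|C\bA^\alpha x\|^2$, so that $\|\cO x\|^2=\sum_n\omega_n^{-1}t_n$. For an
$\bo$-isometric pair, \eqref{Rk} gives $\Gamma_k=\omega_k^{-1}C^*C+\Phi[\Gamma_{k+1}]$, with
$\Gamma_0=I$. Hence
$$
\|x\|^2=\sum_{n<k}\omega_n^{-1}t_n+\langle\Phi^k[\Gamma_k]x,x\rangle .
$$
Thus $\cO$ is a contraction, and it is an isometry exactly when $\bA$ is $\bo$-strongly stable.

It remains to show that the pair is $\bo$-isometric whenever $\cO$ is an isometry. In that case
$$
\langle\Phi^m[I]x,x\rangle=\sum_{|\beta|=m}\|\cO\bA^\beta x\|^2
=\sum_{n\ge m}\omega_{n-m}^{-1}t_n\le\|x\|^2 .
$$
So $\Phi[I]\preceq I$, and by absolute convergence
$\langle\phi(\Phi)[I]x,x\rangle=\sum_n(\phi R_0)_nt_n$ for $\phi\in W^+$. The choices $\phi=1/R_0$
and $\phi=R_k/R_0$ give $\Gamma=C^*C$ and $\Gamma_k\succeq0$.
\end{proof}

In particular the model pair is $\bo$-isometric and $\bo$-strongly stable, by Lemma
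\ref{L:range}(1). With Theorem \ref{T:main}(4), this gives \cite[Corollary 7.13]{BB}.

\smallskip

Now let $\bT=(T_1,\dots,T_d)$ be such that $\bA=(T_1^*,\dots,T_d^*)$ is an $\bo$-strongly stable
$\bo$-hypercontraction. Take $\cY=\overline{\Ran}\,\Gamma$ and $C=\Gamma^{1/2}$. Then $\cO$ is an
isometry. Since $(S_j^*f)_\alpha=(\omega_{\alpha j}/\omega_\alpha)f_{\alpha j}$, we have
\begin{equation}\label{intertwine}
S_j^*\cO=\cO T_j^*\qquad(1\le j\le d).
\end{equation}
Thus $\cM=(\Ran\cO)^\perp$ is invariant, and $(C,\bA)$ represents $\cM^\perp$. Here $X_\beta=X_k$
depends only on $k=|\beta|$. The {\em characteristic family} $\{\Theta_{\bT,\beta}\}$ is given by
\eqref{transfer}, with $W_\beta$ the restriction of $X_k^{1/2}$ to $\cU_k=\overline{\Ran}\,X_k$.

\begin{theorem}[{\cite[Theorem 8.5]{BB}}]\label{T:model}
The characteristic family is a Bergman-inner family representing $\cM$, and $\bT$ is unitarily
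equivalent to the compression of $(S_1,\dots,S_d)$ to $\cM^\perp$. Two such tuples $\bT$ and $\bT'$
are unitarily equivalent if and only if there are unitaries $\sigma\colon\cY\to\cY'$ and
$\tau_k\colon\cU_k\to\cU'_k$ with $\sigma\Theta_{\bT,\beta}=\Theta_{\bT',\beta}\,\tau_{|\beta|}$ for
all $\beta$.
\end{theorem}

\begin{proof}
The first sentence follows from Theorem \ref{T:main}(3) and \eqref{intertwine}. If $\sigma$ and
$\tau_k$ exist, then applying $\sigma$ to coefficients gives a unitary operator which intertwines
the shifts and maps $\cM$ onto $\cM'$. So the two compressions are unitarily equivalent.

Conversely, a unitary $U$ with $UT_j=T_j'U$ intertwines $\Gamma$ with $\Gamma'$. It therefore
restricts to a unitary $\sigma\colon\cY\to\cY'$ with $\sigma C=C'U$, and it intertwines the
gramians. Then $\operatorname{diag}(U,\dots,U,\sigma)$ intertwines $X_k^{1/2}$ with $(X'_k)^{1/2}$
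and restricts to a unitary $\tau_k\colon\cU_k\to\cU_k'$. Substitution into \eqref{transfer} gives
the asserted relation.
\end{proof}

\section{Representations based on contractive multipliers}\label{S:contr}
Here $\bo$ is any admissible weight. The other Beurling-Lax representation in \cite{BB} uses a
single multiplier $M_\Theta\colon f\mapsto\Theta f$ from the unweighted Fock space $H^2_\cU(\free)$
into $\cH$. If $\theta\colon\cU\to\cH$ is the map $u\mapsto\Theta u$, then $M_\Theta$ is the row
operator $[S_\beta\theta]_{\beta\in\free}$.

We use two standard facts. The first is the lemma of Douglas \cite{douglas}: $YY^*\preceq FF^*$ if
and only if $Y=FK$ for a contraction $K$. The second is the correspondence between Hilbert spaces
$\cM$ contractively included in $\cH$ and operators $0\preceq\Pi\preceq I$ (see \cite{Sarason}). It
is given by $\Pi=\iota\iota^*$, where $\iota$ is the inclusion map. The range of a contraction $F$,
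with the lifted norm, corresponds to $FF^*$, and the Brangesian complement of $\cM$ corresponds to
$I-\Pi$.

The following result covers \cite[Theorems 5.1, 5.3 and 5.5]{BB}. Part (1) already has short proofs
(see \cite{BBCR,sarkar,PopescuMANN}), and we claim no novelty for it. Part (2) is obtained by
another congruence like \eqref{key}. To state it, put $\delta_0=1$ and
$\delta_n=\omega_n^{-1}-\omega_{n-1}^{-1}$ for $n\ge1$.

\begin{theorem}\label{T:contr}
Let $\cM$ be contractively included in $\cH$, with associated operator $\Pi$, and put
$\Delta=\Pi-\sum_jS_j\Pi S_j^*$.
\begin{enumerate}
\item The following are equivalent:
{\rm (a)} $\cM$ is invariant and the restricted shifts form a row contraction on $\cM$;
{\rm (b)} $\Delta\succeq0$;
{\rm (c)} $\Pi=M_\Theta M_\Theta^*$, that is, $\cM=\Theta H^2_\cU(\free)$ with the lifted norm, for
a contractive multiplier $\Theta$.
Any $\Theta$ with $\theta\theta^*=\Delta$ will serve in {\rm (c)}. For a closed invariant subspace
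of $\cH$ these conditions hold, and $M_\Theta$ is a partial isometry.
\item Suppose that $\Pi=I-\cO\cO^*$ for an output pair $(C,\bA)$, and that $G=\cO^*\cO$ satisfies
$\sum_jA_j^*(I-G)A_j\preceq I-G$ (as it does when $\cO$ is an isometry). Then
$$
V\colon x\mapsto\big(Ax,\ \{\delta_{|\alpha|}^{1/2}C\bA^\alpha x\}_\alpha\big)
\in\cX^d\oplus\ell^2_\cY(\free)
$$
is a contraction. If $W=\sbm{B\\ \operatorname{col}_\alpha D_\alpha}$ solves $WW^*=I-VV^*$, then
{\rm (c)} holds with
$$
\Theta(z)=\sum_\alpha\delta_{|\alpha|}^{1/2}D_\alpha z^\alpha+CR_0(Z(z)A)Z(z)B .
$$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Condition (a) says that $\begin{bmatrix}S_1\iota&\cdots&S_d\iota\end{bmatrix}=\iota K$ for a
contraction $K$. By the lemma of Douglas this is (b). If $\theta\theta^*=\Delta$, iteration gives
$$
\Pi=\sum_{|\beta|<n}S_\beta\theta\theta^*S_\beta^*+\sum_{|\beta|=n}S_\beta\Pi S_\beta^* .
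$$
The $S_\beta$ with $|\beta|=n$ are contractions with orthogonal ranges. So the last sum is
dominated by the projection onto the series with no terms of degree less than $n$, and it tends
strongly to zero. This gives (c). Conversely, (c) gives $\Delta=\theta\theta^*$. For a closed
invariant subspace, (a) is inherited from $\cH$ and $\Pi$ is a projection.
\end{proof}

\begin{proof}[Proof of (2)]
We have $V^*V=A^*A+G-\sum_jA_j^*GA_j\preceq I$. Define
$\Psi\{y_\alpha\}=\sum_\alpha\delta_{|\alpha|}^{1/2}y_\alpha z^\alpha$ on $\ell^2_\cY(\free)$, and
put $J=\begin{bmatrix}S_1\cO&\cdots&S_d\cO&\Psi\end{bmatrix}$. Both $\Psi\Psi^*$ and
$I-\sum_jS_jS_j^*$ multiply the terms of degree $n$ by $\delta_n\omega_n$, so they are equal.
Comparing coefficients gives $JV=\cO$ and $JW=\theta$. Therefore
$$
\theta\theta^*=J(I-VV^*)J^*=\sum_jS_j\cO\cO^*S_j^*+I-\sum_jS_jS_j^*-\cO\cO^*=\Delta,
$$
and (1) applies.
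\end{proof}

\begin{remark}
If $\bT^*$ is an $\bo$-hypercontraction and $C=\Gamma^{1/2}$, then $\|\cO\|\le1$ by Lemma
\ref{L:isom}. Theorem \ref{T:contr} with $\Pi=I-\cO\cO^*$ then gives the existence criterion and the
formula for the characteristic multiplier of a completely non-coisometric $\bT$
\cite[Theorem 8.2]{BB}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBIEOT} J.A.~Ball and V.~Bolotnikov, {\em Weighted Bergman spaces: shift-invariant
subspaces and input/state/output linear systems}, Integral Equations Operator Theory {\bf 76}
(2013), 301--356.

\bibitem{BBSzeged} J.A.~Ball and V.~Bolotnikov, {\em Weighted Hardy spaces: shift invariant and
coinvariant subspaces, linear systems and operator model theory}, Acta Sci. Math. (Szeged)
{\bf 79} (2013), 623--686.

\bibitem{BBCR} J.A.~Ball and V.~Bolotnikov, {\em A Beurling type theorem in weighted Bergman
spaces}, C. R. Math. Acad. Sci. Paris {\bf 351} (2013), 433--436.

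\bibitem{BB} J.A.~Ball and V.~Bolotnikov, {\em Hardy-space function theory, operator model theory,
and dissipative linear systems: the multivariable, free-noncommutative, weighted Bergman-space
setting}, arXiv:1906.02814 (2019).

\bibitem{BBbook} J.A.~Ball and V.~Bolotnikov, {\em Noncommutative Function-Theoretic Operator
Theory and Applications}, Cambridge University Press, Cambridge, 2021.

\bibitem{douglas} R.G.~Douglas, {\em On majorization, factorization, and range inclusion of
operators on Hilbert space}, Proc. Amer. Math. Soc. {\bf 17} (1966), 413--415.

\bibitem{Esch} J.~Eschmeier, {\em Bergman inner functions and $m$-hypercontractions}, J. Funct.
Anal. {\bf 275} (2018), 73--102.

\bibitem{ET} J.~Eschmeier and S.~Toth, {\em $K$-inner functions and $K$-contractions},
arXiv:1912.09186 (2019).

\bibitem{halmos} P.R.~Halmos, {\em Shifts on Hilbert spaces}, J. Reine Angew. Math. {\bf 208}
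(1961), 102--112.

\bibitem{oljfa} A.~Olofsson, {\em A characteristic operator function for the class of
$n$-hypercontractions}, J. Funct. Anal. {\bf 236} (2006), 517--545.

\bibitem{olaa} A.~Olofsson, {\em Operator-valued Bergman inner functions as transfer functions},
St. Petersburg Math. J. {\bf 19} (2008), 603--623.

\bibitem{PopescuNF} G.~Popescu, {\em Characteristic functions for infinite sequences of
noncommuting operators}, J. Operator Theory {\bf 22} (1989), 51--71.

\bibitem{PopescuBL} G.~Popescu, {\em Multi-analytic operators and some factorization theorems},
Indiana Univ. Math. J. {\bf 38} (1989), 693--710.

\bibitem{PopescuMANN} G.~Popescu, {\em Invariant subspaces and operator model theory on
noncommutative varieties}, Math. Ann. {\bf 372} (2018), 611--650.

\bibitem{Sarason} D.~Sarason, {\em Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, New York,
1994.

\bibitem{sarkar} J.~Sarkar, {\em An invariant subspace theorem and invariant subspaces of analytic
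reproducing kernel Hilbert spaces I}, J. Operator Theory {\bf 73} (2015), 433--441.

\bibitem{sh} S.~Shimorin, {\em Wold-type decompositions and wandering subspaces for operators close
to isometries}, J. Reine Angew. Math. {\bf 531} (2001), 147--189.

\bibitem{NF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici and L.~K\'erchy, {\em Harmonic Analysis of
Operators on Hilbert Space}, second edition, Springer, New York, 2010.

\end{thebibliography}
\end{document}
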